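\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathbb E}

\title{Containers for simple hypergraphs of any uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a container theorem for simple hypergraphs in which nothing is lost
as the uniformity grows. The containers are obtained by sampling from a
saddle point of a certain potential. We show also that the power of the
degree in the usual bound can be roughly doubled if a container is allowed
to miss a few vertices of the independent set.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} is an $r$-uniform hypergraph, with $r\ge2$. It is
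\emph{simple} if every two vertices lie together in at most one edge. A set
of vertices is \emph{independent} if it includes no edge, and a
\emph{collection of containers} is a family $\C$ of vertex sets such that
each independent set lies inside one of them. One would like both $\C$ and
the number of edges in each container to be small. Saxton and Thomason gave
a short sampling argument for the following result.

\begin{prop}[\cite{STs}]\label{prop:ST}
Fix $r$ and $0<\delta<1$. Every simple $r$-graph $G$ of order $n$ and
sufficiently large average degree $d$ has a collection $\C$ of containers
with $e(G[C])<\delta e(G)$ for all $C\in\C$ and $|\C|\le2^{\beta n}$, where
$\beta=d^{-1/(2r-1)}$.
\end{prop}

The general container theorems of Saxton and Thomason~\cite{ST} and of
Balogh, Morris and Samotij~\cite{BMS} do better. Writing
$\tau=(\delta d)^{-1/(r-1)}$, one can take $\beta=c(r)\,\tau\log(e/\tau)$.
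Much of the later work on the method has gone into reducing the dependence
on $r$. Balogh and Samotij~\cite{BS} made it polynomial. Theorem~A of Campos
and Samotij~\cite{CS} gives $c(r)=O(r^2)$, and the refinement of that theorem
in the recent paper of Campos and Cheng~\cite[Appendix~A]{CC} gives
$c(r)=O(r)$. This last bound, the best that we know of, is trivial unless
$\delta d$ is at least about~$r^{r}$.

The main theorem of~\cite{CC} loses only a factor $(\log n)(\log r)$, but it
measures containers differently. It allows the edges of a container to be
covered by $\eta n$ single vertices, at the price of a factor $1/\eta$.
Since $n/r$ vertices may meet every edge, one needs $\eta<1/r$ to learn
anything about $e(G[C])$, and the factor $r$ returns.

Our main result is that $c(r)$ can be replaced by an absolute constant.
Simplicity can be relaxed at the same time. We say that $G$ has
\emph{codegree at most $\Delta$} if every two vertices lie together in at
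most $\Delta$ edges, so simple hypergraphs are the case $\Delta=1$.
Logarithms are natural.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $G$ be an
$r$-graph of order $n$, average degree $d$ and codegree at most
$\Delta\ge1$. Let $0<\delta<1$ and suppose that
$\tau=(\Delta/\delta d)^{1/(r-1)}\le1$. Then there is a collection $\C$ of
subsets of $V(G)$ such that
\begin{itemize}
\item every independent set is contained in some $C\in\C$,
\item $e(G[C])<\delta e(G)$ for every $C\in\C$,
\item $\log|\C|\le c\,\tau\log(e/\tau)\,n$.
\end{itemize}
\end{theorem}

In particular, a simple hypergraph needs only $2^{o(n)}$ containers as soon
as $(\delta d)^{1/r}\to\infty$, however $r$ and $\delta$ vary. We show
in~\S\ref{sec:opt} that, for every $r$, no bound in terms of $\tau$ can be
smaller than $2^{-12}\tau n$. Thus the theorem is best possible up to the
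factor $\log(e/\tau)$, and up to an absolute constant when $\tau$ is bounded
away from zero. We have not been able to decide how much of the logarithm is
needed. For fixed $r$, Theorem~\ref{thm:main} has the same order of
magnitude as the bound from~\cite{ST}.

The lower bound comes from sparse independent sets. If we are content to
capture all but $\epsilon n$ vertices of each independent set, which is
enough for counting them to within a factor $2^{o(n)}$, then even the
exponent $1/(r-1)$ can be improved.

\begin{theorem}\label{thm:near}
Fix $r$ and $0<\delta,\epsilon<1$. Let $G$ be a simple $r$-graph of order
$n$ and sufficiently large average degree $d$. Then there is a collection
$\C$ of subsets of $V(G)$ such that
\begin{itemize}
\item every independent set $I$ has $|I\setminus C|\le\epsilon n$ for some
  $C\in\C$,
\item $e(G[C])<\delta e(G)$ for every $C\in\C$,
\item $\log|\C|\le c(r,\delta,\epsilon)\,n\,d^{-1/\lfloor r/2\rfloor}\log d$.
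\end{itemize}
\end{theorem}

For every $r\ge3$ this is smaller, by a power of $d$, than is possible for
genuine containers. For $r=3$ it is best possible, logarithm included.

\section{Weighted degrees}\label{sec:weights}

\begin{defn}
Let $G$ be an $r$-graph with vertex set $V$, and let $x\in[0,1]^V$. The
\emph{weight} of $G$ and the \emph{weighted degree} of $v\in V$ are
\[
\Phi(x)=\sum_{e\in E(G)}\prod_{u\in e}x_u
\qquad\text{and}\qquad
d_v(x)=\sum_{e\ni v}\ \prod_{u\in e\setminus\{v\}}x_u .
\]
\end{defn}

Clearly $d_v=\partial\Phi/\partial x_v$, and
\begin{equation}\label{eq:euler}
\sum_{v\in V}x_vd_v(x)=r\Phi(x).
\end{equation}
We deduce Theorem~\ref{thm:main} from the next statement, in which the
average degree plays no part.

\begin{theorem}\label{thm:q}
Let $G$ be an $r$-graph of order $n$ and codegree at most $\Delta\ge1$, and
let $1/n\le q\le1/e$. Then $G$ has a collection $\C$ of containers such that
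$\log|\C|\le36\,qn\log(1/q)$ and
\[
e(G[C])<32\cdot134^r\Delta\,q^{1-r}n\qquad\text{for every }C\in\C.
\]
\end{theorem}

Here is the idea. As in~\cite{STs}, a container will be read off from small
random samples taken inside and outside the independent set $I$, a vertex
being discarded if it completes too many edges with the samples. In
\cite{STs} the samples are uniform. We sample $v$ according to a weight
$x_v$, chosen with two aims. Inside $I$, the vertices of large weighted
degree should have weight one, so that they are recorded rather than
discarded. Outside $I$, the vertices of small weight should have large
weighted degree, so that they are discarded. What survives then has
substantial weight, and so spans few edges if $\Phi(x)$ is small.

The two aims interfere, since raising weights in $I$ raises the degrees
outside, and conversely. The following lemma says that they can be met
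together while the total weight remains $O(qn)$.

\begin{lem}\label{lem:weights}
Let $I$ be an independent set in an $r$-graph of order $n$, let $0<q<1$ and
let $\lambda_1>0$. There exist $\lambda\in[e^{-r}\lambda_1,\lambda_1]$ and
$x\in[0,1]^V$ such that
\begin{itemize}
\item[(a)] if $v\in I$ then $x_v\ge q$, and either $x_v=1$ or
  $\lambda d_v(x)\le1$,
\item[(b)] if $v\notin I$ then $x_v=q\,(1+\lambda d_v(x))^{-2}$,
\item[(c)] $\sum_{v\in I}x_v\le2qn$ and $\lambda\Phi(x)\le qn/r$.
\end{itemize}
\end{lem}

We first show how the lemma is used. For $\Delta>1$ we need Finner's
inequality~\cite{F}: if $f_1,\dots,f_k$ are non-negative functions of some
independent random variables, and each variable is involved in at most
$\Delta$ of the functions, then
$\E\prod_if_i\le\prod_i(\E f_i^\Delta)^{1/\Delta}$.

\begin{proof}[Proof of Theorem~\ref{thm:q}]
Put $L=\log(1/q)$, so that $L\ge1$ and $Lq<1$. Fix an independent set $I$,
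and take $x$ and $\lambda$ from Lemma~\ref{lem:weights} with
$\lambda_1=1/(4r\Delta)$.

Making all choices independently, form $W$ by taking each $v\in V$ with
probability $Lq$, form $R$ by taking each $v\in W\setminus I$ with
probability $x_v/q$, and form $T$ by taking each $v\in I$ with probability
$x_v$. The vector $\xi=1_T+L^{-1}1_R$ has independent coordinates and
mean~$x$. Let $Y_v=d_v(\xi)$ and define
\[
Z=\{v\in V:\lambda Y_v<3\},\qquad S=T\cup(I\setminus Z),\qquad C=S\cup Z .
\]
Then $I\subset C$.

We need tail estimates for $Y_v$. It is the sum, over the edges $e\ni v$, of
the variables $\zeta_e=\prod_{u\in e\setminus\{v\}}\xi_u$, and its mean is
$d_v(x)$. Each $\xi_u$ occurs in at most $\Delta$ of the terms. Suppose that
$0\le\zeta_e\le b$ for all $e\ni v$. By convexity,
$\E e^{\theta\zeta_e}\le\exp\{(e^{\theta b}-1)\E\zeta_e/b\}$ for every
real~$\theta$, and so Finner's inequality gives
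\begin{equation}\label{eq:mgf}
\E\,e^{\theta Y_v/\Delta}\le
\exp\Bigl\{\frac{e^{\theta b}-1}{b}\cdot\frac{d_v(x)}{\Delta}\Bigr\}.
\end{equation}

Let $v\in I$. If $x_v=1$ then $v\in T$. Otherwise $\lambda d_v(x)\le1$
by~(a). Every edge at $v$ has a vertex outside $I$, so we may take $b=1/L$
and $\theta=L$ in~(\ref{eq:mgf}). Since $\lambda\Delta\le1$, this yields
\[
\Pr(v\notin Z)\le\exp\{(e-1-3)L/(\lambda\Delta)\}\le e^{-L}=q .
\]
Together with~(c), this shows that $\E|S|\le3qn$.

Now let $v\notin I$, so that $v\in C$ only if $v\in Z$, and write
$t=\lambda d_v(x)$. Take $b=1$ and $\theta=-4r\lambda\Delta$. Then
$-1\le\theta<0$, so $e^\theta-1\le\theta/2$, and~(\ref{eq:mgf}) gives
$\E e^{-4r\lambda Y_v}\le e^{-2rt}$. Hence, using~(b),
\[
\Pr(v\in C)\le\min\{1,e^{-2r(t-6)}\}\le\Bigl(\frac7{1+t}\Bigr)^{2r}
=\Bigl(\frac{49x_v}{q}\Bigr)^r .
\]
The bound $\Pr(v\in C)\le(49x_v/q)^r$ holds for $v\in I$ too, because then
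$x_v\ge q$. So every edge $e$ satisfies
\[
\Pr(e\subset C)\le\min_{v\in e}\Bigl(\frac{49x_v}q\Bigr)^r
\le\prod_{v\in e}\frac{49x_v}q .
\]
Sum over the edges, and use~(c) and $\lambda\ge e^{-r}/(4r\Delta)$, to obtain
\[
\E\,e(G[C])\le\Bigl(\frac{49}q\Bigr)^r\frac{qn}{r\lambda}
\le4\cdot134^r\Delta\,q^{1-r}n .
\]
By Markov's inequality, with probability at least $5/8$ we have all of
\begin{equation}\label{eq:good}
|W|\le8Lqn,\qquad|S|\le24qn,\qquad e(G[C])<32\cdot134^r\Delta\,q^{1-r}n .
\end{equation}

Say that a set $W$ \emph{suits} $I$ if~(\ref{eq:good}) holds for some outcome
of $R$ and~$T$. The distribution of $W$ does not depend on $I$, and $W$ suits
each $I$ with probability at least $1/2$. There are at most $2^n$ independent
sets, so we can fix $n+1$ sets $W$ such that every independent set is suited
by one of them. For each $I$ choose such a $W$ and an outcome
satisfying~(\ref{eq:good}), and put the resulting set $C$ into~$\C$.

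It remains to count. There are at most $(n+1)2^{8Lqn}$ possibilities for
$R$. The number of pairs $T\subset S$ is at most
\[
\sum_{j\le24qn}\binom nj2^j\le q^{-24qn}(1+2q)^n\le e^{26Lqn}.
\]
The sets $R$ and $T$ determine all the numbers $Y_v$, and so leave at most
$n+1$ possibilities for $Z$. Finally, $q\log(1/q)$ increases on $[1/n,1/e]$,
so $Lqn\ge\log n$ and $(n+1)^2\le e^{4Lqn}$. Therefore $|\C|\le e^{36Lqn}$.
\end{proof}

The weights in Lemma~\ref{lem:weights} will form a critical point of a
potential, which the weights in $I$ try to decrease and the others try to
increase. Brouwer's theorem would supply such a point. However, we need to
know something about the \emph{value} of the potential there, and for this
we use the saddle point theorem, in its finite-dimensional form.

\begin{prop}[Rabinowitz {\cite[Theorem~4.6]{R}}]\label{prop:saddle}
Let $E=E_1\oplus E_2$ be a Euclidean space with $E_1\ne\{0\}$, and let
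$f:E\to\mathbb R$ be continuously differentiable, with $|\nabla f|\to\infty$
at infinity. Suppose that $f\to-\infty$ at infinity in $E_1$, and that
$f\ge\beta$ on $E_2$. Then $f$ has a critical point at which $f\ge\beta$.
\end{prop}

We need a version for a box, that is, a product of non-degenerate compact
intervals.

\begin{lem}\label{lem:box}
Let $A$ and $B$ be boxes, with $B$ of positive dimension, and let $F(a,b)$ be
continuously differentiable on a neighbourhood of $A\times B$. Suppose that
some $b^0\in B$ satisfies $F(a,b^0)\ge0$ for all $a\in A$. Then there is a
point $(a,b)\in A\times B$ at which $F\ge0$ and
\begin{itemize}
\item $a_i$ is at the bottom of its interval if $\partial F/\partial a_i>0$,
  and at the top if $\partial F/\partial a_i<0$,
\item $b_j$ is at the top of its interval if $\partial F/\partial b_j>0$,
  and at the bottom if $\partial F/\partial b_j<0$.
\end{itemize}
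\end{lem}

\begin{proof}
We may assume that every interval is $[0,1]$. Let
$\sigma:\mathbb R\to[0,1]$ be continuously differentiable, with $\sigma=0$
on $(-\infty,-1]$, $\sigma=1$ on $[1,\infty)$ and $\sigma'>0$ on $(-1,1)$.
We apply $\sigma$ to vectors coordinatewise. Given $\gamma>0$, choose
$\eta^0$, with coordinates in $(-1,1)$, so that
$F(a,\sigma(\eta^0))\ge-\gamma$ for all $a\in A$. For $\epsilon>0$ let
\[
f(\xi,\eta)=F(\sigma(\xi),\sigma(\eta))+\epsilon|\xi|^2-\epsilon|\eta-\eta^0|^2 .
\]
The first term is bounded and has bounded gradient. So
Proposition~\ref{prop:saddle} applies, with the origin at $(0,\eta^0)$, with
$E_1=\{\xi=0\}$ and with $E_2=\{\eta=\eta^0\}$. It gives a point at which
$f\ge-\gamma$ and
\[
\sigma'(\xi_i)\frac{\partial F}{\partial a_i}=-2\epsilon\xi_i,\qquad
\sigma'(\eta_j)\frac{\partial F}{\partial b_j}=2\epsilon(\eta_j-\eta_j^0)
\]
for all $i$ and $j$. These equations force every coordinate into $(-1,1)$.

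Let $\epsilon\to0$ along a sequence for which the points converge, and let
$(a,b)$ be the image of the limit under $\sigma$. Then $F(a,b)\ge-\gamma$. If
$\partial F/\partial a_i>0$ at $(a,b)$, then along the sequence $\xi_i$ is
eventually negative and $\sigma'(\xi_i)\to0$. Hence $\xi_i\to-1$ and
$a_i=0$. The other three implications follow in the same way. The set of
points satisfying all the implications is closed, so we may finish by
letting $\gamma\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
The coordinates of $A$ will be $x_v\in[q,1]$ for $v\in I$. The coordinates
of $B$ will be $z_v\in[0,1]$ for $v\notin I$, together with
$\lambda\in[e^{-r-1}\lambda_1,\lambda_1]$. Put $x_v=qz_v^2$ for $v\notin I$,
put $m=\sum_{v\in I}(x_v-q)$ and $\kappa=qn/r$, and define
\[
F=q\sum_{v\notin I}(2z_v-z_v^2)+\kappa\Bigl(\frac m{qn}\Bigr)^r
-\lambda\Phi(x)+\kappa\log\frac\lambda{\lambda_1}.
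\]
If every $z_v$ is zero then $\Phi(x)=0$, because $I$ is independent. If also
$\lambda=\lambda_1$ then $F\ge0$. We may therefore take the point given by
Lemma~\ref{lem:box}.

For $v\notin I$ we have $\partial F/\partial z_v=2q(1-z_v-z_v\lambda d_v(x))$.
This is positive at $z_v=0$ and is not positive at $z_v=1$, so at our point
it vanishes. This proves~(b).

For $v\in I$ we have $\partial F/\partial x_v=\mu-\lambda d_v(x)$, where
$\mu=(m/qn)^{r-1}$. Thus $\lambda d_v(x)\le\mu$ if $x_v<1$, and
$\lambda d_v(x)\ge\mu$ if $x_v>q$. The second fact and~(\ref{eq:euler}) give
\begin{equation}\label{eq:mass}
\kappa\Bigl(\frac m{qn}\Bigr)^r=\frac{m\mu}r
\le\frac\lambda r\sum_{v\in I}(x_v-q)d_v(x)\le\lambda\Phi(x).
\end{equation}
Consequently $0\le F\le qn+\kappa\log(\lambda/\lambda_1)$, which means that
$\lambda\ge e^{-r}\lambda_1$. So $\lambda$ is not at the bottom of its
interval, and hence $\partial F/\partial\lambda\ge0$; that is,
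$\lambda\Phi(x)\le\kappa$. Now~(\ref{eq:mass}) shows that $m\le qn$ and so
$\mu\le1$. This proves~(a) and~(c).
\end{proof}

The factor $r$ is saved by allowing $\lambda$ to vary. Moving $\lambda$
through a factor $e^r$ costs only a constant factor in $q$, and somewhere in
that range $\lambda\Phi$ is as small as $qn/r$, which is just enough to
cancel the $r$ in~(\ref{eq:euler}). The device is similar to Struwe's
monotonicity trick in the calculus of variations~\cite{St}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $K=64\cdot134^2$, so that $32r\cdot134^r\le K^{r-1}$ for all $r\ge2$, and
let $q=K\tau$. Since $d<\Delta n$, we have $q>1/n$. If $q\le1/e$ then
Theorem~\ref{thm:q} gives containers with
\[
e(G[C])<32\cdot134^rK^{1-r}\delta dn\le\delta dn/r=\delta e(G)
\]
and $\log|\C|\le36K\tau\log(e/\tau)n$. If $q>1/e$, let $\C$ consist of the
independent sets themselves; then $\log|\C|\le n\le eK\tau n$. So we may take
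$c=36K$.
\end{proof}

\section{Approximate containers}\label{sec:near}

To prove Theorem~\ref{thm:near} we enlarge $I$ to a sparse set $J$ that is
almost determined by the vector of degrees $(d_v(1_J))_v$. We then show that
few such vectors are essentially different, by bounding their Gaussian
width.

Bounding the width of a set of gradients is an idea of Eldan~\cite{E}. The
estimate that we need is a sparse form of one due to Bri\"et and
Gopi~\cite{BG}, which in turn goes back to the bound of Kerenidis and de
Wolf~\cite{KW} for locally decodable codes. The matrices in its proof are
the Kikuchi matrices used in that subject (see~\cite{AGKM}). Alon and
Pham~\cite{AP} have related covering results for sumsets.

Below, $g_1,g_2,\dots$ are independent standard normal variables, and
$z_f=\prod_{u\in f}z_u$.

\begin{lem}\label{lem:width}
Let $s\ge1$, $M\ge2^s$ and $N\ge8sM$. Let each of
$\mathcal M_1,\dots,\mathcal M_n$ be a family of at most $M$ disjoint
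$2s$-subsets of $[N]$. Then
\[
\E\max_{z\in\{\pm1\}^N}\sum_{v=1}^ng_v\sum_{f\in\mathcal M_v}z_f
\le c(s)\,M\sqrt{nNM^{-1/s}\log M}.
\]
\end{lem}

We also use Sudakov's inequality~\cite[Theorem~3.18]{LT}: if the points of a
finite set $\mathcal N\subset\mathbb R^n$ are at mutual distance at least
$\rho$, then
$\rho\sqrt{\log|\mathcal N|}=O(\E\max_{w\in\mathcal N}\sum_vg_vw_v)$.

\begin{proof}[Proof of Theorem~\ref{thm:near}]
Implied constants in this proof may depend on $r$, $\delta$ and $\epsilon$.
Let
\[
s=\lfloor r/2\rfloor,\quad M=2d/\epsilon,\quad k=\lceil32r/\epsilon\rceil,
\quad\gamma=\delta\epsilon/8r,\quad D_i=2^{i-k}\delta d\quad(0\le i\le k).
\]
Let $U$ be the set of vertices of degree at most $M$, so that
$|V\setminus U|\le\epsilon n/2$. Weighted degrees will be taken in $G[U]$.
Let $\mathcal N$ be a maximal set of vectors $(d_v(1_J))_{v\in U}$, where
$J\subset U$, at mutual distance at least $\rho=(D_0/4)\sqrt{\gamma n}$.

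To bound $|\mathcal N|$, write $1_J=(1+z)/2$ with $z\in\{\pm1\}^U$, and fix
an ordering of each set $e\setminus\{v\}$. Expanding the products expresses
$d_v(1_J)$ as the average, over $P\subset[r-1]$, of $\sum_{e\ni v}z_{f(e,v,P)}$,
where $f(e,v,P)$ consists of the vertices of $e\setminus\{v\}$ whose
positions lie in~$P$. For fixed $v$ and $P$ these sets are disjoint, since
$G$ is simple. As $r-1\le2s$, we can pad them to disjoint $2s$-sets using a
common pool of at most $2sM$ new elements, on which $z=1$. Apply
Lemma~\ref{lem:width} for each $P$, with $N=\lceil n+8sM\rceil=O(n)$.
Sudakov's inequality then gives
\[
\log|\mathcal N|=O\bigl(\rho^{-2}M^2n^2M^{-1/s}\log M\bigr)
=O(nd^{-1/s}\log d).
\]
Let $\C$ consist of those sets $\{v\in U:w_v<3D_i/4\}$, with
$w\in\mathcal N$ and $0\le i<k$, that span fewer than $\delta e(G)$ edges.
The second and third assertions of the theorem hold.

Now let $I$ be independent. Let $h_i$ be the maximum of $|J|-e(G[J])/D_i$
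over all $J$ with $I\cap U\subset J\subset U$, and let $J_i$ attain it. Then
$0\le h_i\le n$ and $h_{i+1}\ge h_i+e(G[J_i])/2D_i$. So for some $i<k$,
writing $J=J_i$ and $D=D_i$, we have
\[
e(G[J])\le2Dn/k\le\delta e(G)/32 .
\]
By maximality, $d_v(1_J)\ge D$ for all $v\in U\setminus J$.
By~(\ref{eq:euler}), at most $4rn/k\le\epsilon n/8$ vertices $v\in J$ have
$d_v(1_J)>D/2$.

Choose $w\in\mathcal N$ within distance $\rho$ of $(d_v(1_J))_v$, and let
$C=\{v\in U:w_v<3D/4\}$. At most $\gamma n$ vertices satisfy
$|w_v-d_v(1_J)|\ge D/4$. They include every vertex of $C\setminus J$, and so
$e(G[C])\le e(G[J])+\gamma nM<\delta e(G)$. Hence $C\in\C$. They also include
every $v\in J\setminus C$ with $d_v(1_J)\le D/2$. Therefore
$|I\setminus C|\le\epsilon n/2+\epsilon n/8+\gamma n\le\epsilon n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:width}]
Let $\ell=\lfloor N(4M)^{-1/s}\rfloor$, so that $2s\le\ell\le N/2$. Fix $v$,
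and split each $f\in\mathcal M_v$ into two halves $f'$ and $f''$ of size~$s$.
Call an $(\ell-s)$-subset $Q$ of $[N]\setminus f$ \emph{clean} for $f$ if it
includes no half of any member of $\mathcal M_v$. A random such subset
includes a given half with probability at most
$((\ell-s)/(N-2s))^s\le(\ell/N)^s\le1/4M$, and there are at most $2M$ halves.
So for each $f$ we can select exactly
$K=\lceil\frac12\binom{N-2s}{\ell-s}\rceil$ clean sets.

Let $A_v$ be the matrix, indexed by the $\ell$-subsets of $[N]$, with a one
in position $(Q\cup f',Q\cup f'')$ for each $f\in\mathcal M_v$ and each $Q$
selected for $f$, and with zeros elsewhere. Each of $Q\cup f'$ and
$Q\cup f''$ includes just one half, so each determines $f$ and $Q$. Thus
$A_v$ has at most one non-zero entry in each row and column, and
$\|A_v\|\le1$.

Given $z$, the vector $\omega=(z_S)_{|S|=\ell}$ satisfies
$\omega^{\mathsf T}A_v\omega=K\sum_{f\in\mathcal M_v}z_f$ and
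$|\omega|^2=\binom N\ell$. So the maximum in the lemma is at most
$K^{-1}\binom N\ell\|\sum_vg_vA_v\|$. Here
\[
K^{-1}\binom N\ell\le\frac{2N^{2s}}{(\ell/2)^s(N/4)^s}\le8\cdot16^sM .
\]
The matrix Gaussian series inequality~\cite[Theorem~4.1.1]{T} implies that
$\E\|\sum_{v\le n}g_vA_v\|\le\sqrt{2n\log2p}$ for any $p\times p$ matrices of
norm at most one. In our case $p=\binom N\ell$, and
$\log2p\le1+\ell\log(eN/\ell)\le c(s)NM^{-1/s}\log M$.
\end{proof}

\section{Optimality}\label{sec:opt}

Lower bounds of order $\tau n$ for fixed $r$ are discussed in~\cite{ST}. The
same kind of argument gives a constant that is independent of~$r$.

\begin{prop}\label{prop:lower}
Let $r\ge2$ and $D\ge1$. For all large $n$ there is a simple $r$-graph $G$
of order $n$, with more than $Dn$ edges, such that every collection $\C$ of
containers with $e(G[C])\le Dn$ for all $C\in\C$ satisfies
$\log|\C|\ge2^{-12}D^{-1/(r-1)}n$.
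\end{prop}

\begin{proof}
Choose $m=\lceil2^{r+4}Dn\rceil$ subsets of $[n]$ of size $r$, independently
and uniformly. A given set of at least $n/2$ vertices includes at least
$15Dn$ of them in expectation. By Chernoff's bound it includes fewer than
$7Dn$ with probability at most $e^{-2n}$. The expected number of pairs of
chosen sets sharing two vertices is bounded as $n\to\infty$. Deleting one set
from each such pair, we obtain, with high probability, a simple $r$-graph in
which every set of at least $n/2$ vertices spans more than $Dn$ edges. So
every $C\in\C$ has $|C|<n/2$.

Let $p=(2^{r+8}D)^{-1/(r-1)}\ge2^{-10}D^{-1/(r-1)}$, and form $X$ by taking
each vertex with probability $p$. By Harris's inequality, $X$ is independent
with probability at least $(1-p^r)^m\ge e^{-2mp^r}\ge e^{-pn/4}$. But $X$
lies in a given container with probability at most $e^{-pn/2}$. Hence
$|\C|\ge e^{pn/4}$.
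\end{proof}

Taking $\delta=Dn/e(G)$ gives $\delta d=rD$ and $\log|\C|\ge2^{-12}\tau n$,
as claimed in the introduction. In these examples $\delta$ is of order
$2^{-r}$; we do not claim that Theorem~\ref{thm:main} is sharp when $\delta$
is fixed and $r\to\infty$.

For fixed $r\ge3$ and $\delta$, a gap of $\log d$ remains. The size of the
largest independent sets in random simple $r$-graphs suggests that the true
order of $\log|\C|$ is $n(\log d/d)^{1/(r-1)}$. We can neither prove nor
disprove this. In our argument the essential loss is the cost of naming $T$,
which is about $\log(1/q)$ per vertex when $I$ is sparse.

There is no gap in Theorem~\ref{thm:near} when $r=3$.

\begin{prop}
There are simple $3$-graphs of arbitrarily large degree $d$ for which every
collection $\C$ with the first two properties in Theorem~\ref{thm:near}, for
$\delta=1/2$ and $\epsilon=1/1200$, has $\log|\C|=\Omega(n\log d/d)$.
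\end{prop}

\begin{proof}
Let $m=2^k-1$ be large. Let $G$ consist of $t$ disjoint copies of the triple
system on $\mathbb F_2^k\setminus\{0\}$ whose edges are the sets
$\{x,y,x+y\}$. Then $n=tm$, and $G$ is regular of degree $d=(m-1)/2$. For
$a\ne0$ the set $H_a=\{x:a\cdot x=1\}$ is independent. Form $I$ by choosing
such a set at random in each copy, independently.

Let $C\in\C$. The complement of $C$ meets more than half of the edges, so it
has at least $n/6$ vertices. Hence there are at least $t/12$ copies in which
the complement $B$ of $C$ has at least $m/12$ vertices. In such a copy, call
$a$ \emph{exceptional} if $|H_a\cap B|<|B|/4$. In that case
$\sum_{x\in B}(-1)^{a\cdot x}>|B|/2$, so by Parseval's identity at most
$4\cdot2^k/|B|\le96$ values of $a$ are exceptional.

Each of these copies in which the choice is not exceptional contributes at
least $m/48$ to $|I\setminus C|$. So $|I\setminus C|\le n/1200$ requires at
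least $t/24$ exceptional choices, an event of probability at most
$2^t(96/m)^{t/24}$. Therefore $\log|\C|=\Omega(t\log m)$.
\end{proof}

\section{An application}

Theorem~\ref{thm:q} is of most use when $r$ grows with $n$. Long arithmetic
progressions provide an example.

\begin{cor}
Let $3\le k=o(\log N)$. There is a collection of $2^{o(N)}$ subsets of $[N]$,
each including at most $N^{1+o(1)}$ arithmetic progressions of length $k$,
such that every subset of $[N]$ with no such progression lies inside one of
them.
\end{cor}

\begin{proof}
The $k$-graph of progressions has codegree at most $k^2$. Apply
Theorem~\ref{thm:q} with $q=\exp\{-\sqrt{(\log N)/k}\}$. Then $q\to0$, and
$32\cdot134^kk^2q^{1-k}=N^{o(1)}$.
\end{proof}

A container theorem that loses a factor of the uniformity needs $q=o(1/k)$
here, and so reaches only $k=o(\log N/\log\log N)$.

\end{document}
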